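\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{mainA}{Theorem \ref{thm:main}}
\newtheorem*{mainB}{Theorem \ref{thm:cover}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\kp}{\mathcal P}
\newcommand{\bP}{\mathbf P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\NS}{NS}
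\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Abelian varieties with nef normal bundle]{Abelian varieties with nef normal bundle in hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Beauville's question on Lagrangian tori in an extended form, for immersed abelian varieties of any dimension at least two. If a projective hyperk\"ahler manifold of known deformation type contains such an abelian variety with nef normal bundle, then it admits a rational Lagrangian fibration. Every covering family of such abelian varieties is contracted by a fibration of this kind.
\end{abstract}

\subjclass[2020]{14J42, 53C26, 14D06, 14K12.}
\keywords{hyperk\"ahler manifold, Lagrangian fibration, abelian variety, hyperholomorphic bundle}
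\maketitle

\section{Introduction}

A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. The smooth fibres of a Lagrangian fibration on $X$ are abelian varieties with trivial normal bundle. Beauville \cite[Sect.~1.6]{Bea} asked whether, conversely, every Lagrangian torus in $X$ is such a fibre. The answer is yes, by Greb--Lehn--Rollenske \cite{GLR} if $X$ is not projective, and by Hwang--Weiss \cite{HW} and Matsushita \cite{Mat14} if it is.

These results leave out abelian varieties of smaller dimension, and those that are only immersed. Both arise in connection with Lang's conjecture that a variety which is not of general type is covered by rational images of abelian varieties; see \cite{Voi} for the case of Calabi--Yau hypersurfaces. Subvarieties with trivial normal bundle are also discussed, in relation to fibrations, in \cite[Sect.~3]{BDF}. We consider the following extension of Beauville's question.

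\begin{question}
Let $X$ be a projective hyperk\"ahler manifold and $A\to X$ an immersed abelian variety of dimension at least two with nef normal bundle. Does $X$ admit a rational Lagrangian fibration whose class is trivial on $A$?
\end{question}

The proof in \cite{HW} depends on the fact that two deformations of an embedded Lagrangian torus cannot meet in a non-empty finite set. Nothing of the sort is available here. Nevertheless, the answer is positive whenever $X$ is of \emph{known type}, that is, of type $K3^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG6}$ or $\mathrm{OG10}$. Let $q$ denote the Beauville--Bogomolov form.

\begin{mainA}
Let $X$ be a projective hyperk\"ahler manifold of known type, and let $f\colon A\to X$ be an immersion of an abelian variety of dimension at least two with nef normal bundle. Then there are an isotropic class $e\in\NS(X)$ and an ample class $\theta\in \NS(A)_\IQ$ such that
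\[f^*\alpha=q(\alpha,e)\,\theta\qquad\text{for all }\alpha\in H^2(X,\IC),\]
and a multiple of $e$ defines a rational Lagrangian fibration on $X$.
\end{mainA}

We assume neither that $A$ is isotropic nor that it moves. If it moves in a covering family, then the hypothesis on the normal bundle is automatic:

\begin{mainB}
Let $X$ be a projective hyperk\"ahler manifold of known type, covered by a family of finite morphisms from abelian varieties of dimension at least two. Then $X$ admits a rational Lagrangian fibration that is defined along the image of the general member and contracts it to a point.
\end{mainB}

In particular, there is no such family if $X$ has Picard number one. The statement fails for elliptic curves, and it fails for rational maps in place of morphisms, see Remark~\ref{rem:sharp}.

The main step is to show that the class $\fq\in H^4(X,\IQ)$ dual to $q$ vanishes on $A$. In a few small dimensions $\fq$ is proportional to $c_2(X)$, and this is clear. In the two infinite series the classes are in general independent, and we use Markman's projective bundle on the complement of the diagonal in $X\times X$. On a general translate of the diagonal of $A\times A$ its endomorphism algebra is numerically flat, so it has a spectral variety in $\hat A\times A$. A Chern class inequality forces this variety to be a union of translates of abelian subvarieties. If $\fq$ did not vanish on $A$, the bundle would then split near the diagonal, to first order in the directions normal to $A$. A computation in symplectic linear algebra shows that its singularity does not allow this.

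The argument does not apply to unknown deformation types, should there be any.\footnote{Engel and Marquand \cite{EM} outline an argument that every hyperk\"ahler manifold with $b_2\geq5$ is of known type. We do not use it.}

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $X$ is a projective hyperk\"ahler manifold of dimension $2n\geq 4$. We fix a $q$-orthogonal basis $\alpha_0,\alpha_1,\dots$ of $H^2(X,\IR)$ with $q(\alpha_i)=\epsilon_i=\pm1$, such that $\alpha_0$ is a K\"ahler class and $\alpha_1+\sqrt{-1}\,\alpha_2$ is a multiple of $\sigma$. The remaining $\alpha_i$ are of type $(1,1)$ and have $\epsilon_i=-1$. We set $\fq=\sum\epsilon_i\alpha_i^2$.

\subsection{Lagrangian fibrations}
A \emph{rational Lagrangian fibration} on $X$ is the composition of a birational map to a hyperk\"ahler manifold $X'$ with a Lagrangian fibration on $X'$. Recall that rational classes in the positive cone of $X$ are big \cite{Huy99}. By \cite{Huy03}, the hypothesis of the next theorem says that $e$ lies in the closure of the birational K\"ahler cone.

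\begin{theo}[\cite{Mat17,MR,MO}]\label{thm:syz}
Let $X$ be of known type. Let $e\in\NS(X)$ be a non-zero isotropic class in the closure of the positive cone such that $q(e,D)\geq 0$ for all effective divisors $D$. Then a multiple of $e$ defines a rational Lagrangian fibration.
\end{theo}

\subsection{Homogeneous bundles}\label{sec:homog}
Let $A$ be an abelian variety with dual $\hat A$. For a vector bundle on $A$ the following conditions are equivalent \cite{Muk78,DPS,Sim}: it is nef with numerically trivial determinant; it is semistable with vanishing Chern classes; it is an iterated extension of line bundles in $\hat A$. We call such a bundle \emph{homogeneous}, and the line bundles that occur its \emph{characters}. Homogeneity is Zariski open in families.

The Fourier--Mukai transform identifies homogeneous bundles with sheaves of finite length on $\hat A$, supported at the characters \cite{Muk81}. Hence morphisms between homogeneous bundles have constant rank and homogeneous kernel and cokernel. A homogeneous bundle without trivial character has no cohomology. A family of homogeneous bundles over a base $U$ corresponds to a coherent sheaf on $\hat A\times U$ that is finite and flat over $U$.

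\subsection{Markman's bundle}\label{sec:markman}
Let $M_0$ be a smooth projective moduli space of stable sheaves on a K3 or abelian surface, of dimension $m$. Set $k=m-2$. The spaces $\Ext^1(F,F')$ form a twisted vector bundle of rank $k$, hence a $\IP^{k-1}$-bundle, on the complement of the diagonal in $M_0\times M_0$. Markman deforms it by means of Verbitsky's theory of hyperholomorphic sheaves \cite{Ver}.

\begin{theo}[{\cite{Mar20}, \cite[Sect.~13]{Mar23}}]\label{thm:markman}
Let $X$ be of type $K3^{[n]}$, respectively $\mathrm{Kum}_n$. There are a moduli space $M_0$ as above and a finite chain of twistor families from $M_0$ to a manifold $M$, with $X=M$, respectively with $X$ a fibre of the Albanese map of $M$, along which this projective bundle deforms. At each step of the chain the bundle carries a unitary connection that induces its holomorphic structures at both ends, and whose curvature is square integrable and $SU(2)$-invariant for the product hyperk\"ahler metric.
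\end{theo}

We write $\bP$ for the resulting projective bundle on $(M\times M)\setminus\Delta$ and $\ka$ for its endomorphism algebra; locally $\bP=\IP(E)$ and $\ka=\End E$. We regard $c:=c_2(\ka)$ as a class in $H^4(M\times M,\IQ)$. In both cases the normal bundle of $X$ in $M$ is trivial.

\begin{lem}[{cf.\ \cite{Mar20}}]\label{lem:class}
There is a class $\gamma\in H^4(X,\IQ)$ such that
\[c|_{X\times X}=2k\sum\epsilon_i\,\alpha_i\otimes\alpha_i+\gamma\otimes1+1\otimes\gamma .\]
\end{lem}

\begin{proof}
The statement is topological, so we may take $M=M_0$. Let $v+u_2+u_4+\cdots$ be the part of the Mukai vector of a (quasi-)universal family, restricted to $X$, that has even degree on $X$; the index is that degree. The odd part is irrelevant, because $H^1(X)=0$. After twisting by a rational class we have $\langle v,u_2\rangle=0$. By Grothendieck--Riemann--Roch the $\Ext^1$-bundle then has $\ch_1=0$ and
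\[\ch_2=\langle v,u_4\rangle\otimes1+1\otimes\langle v,u_4\rangle-\langle u_2\otimes1,1\otimes u_2\rangle\]
on $X\times X$. The class $u_2$ induces the Mukai isometry $v^\perp\to H^2(X)$, see \cite{Yos}. So the last pairing is $\sum\epsilon_i\alpha_i\otimes\alpha_i$. Finally, $c=-2k\ch_2$.
\end{proof}

\section{The singularity along the diagonal}\label{sec:diag}

In this section we describe $\bP$ near $\Delta$. For moduli spaces on K3 surfaces the description is in \cite{Mar20}, and twistor deformations of these sheaves are studied further in \cite{MMV}. We give an argument that covers both series. We assume $m\geq6$, which excludes only the type $K3^{[2]}$.

\subsection{Standard singularities}
Let $B\subset\IC^m$ be a small ball around $0$, and let $\fm$ be the ideal of $0$.

\begin{defin}
A vector bundle on $B\setminus0$, or its projectivisation, is \emph{standard} if near $0$ it is the cohomology of a complex
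\begin{equation}\label{eq:monad}
\ko\xrightarrow{\ s\ }\ko^{m}\xrightarrow{\ t\ }\ko
\end{equation}
in which the entries of $s$ generate $\fm$, and so do those of $t$.
\end{defin}

For a constant symplectic form $\omega$ on $\IC^m$, the bundle $E_\omega$ with fibres $z^\perp/\IC z$ is standard. It is the pullback of the null correlation bundle on $\IP^{m-1}$, which is stable with $c_1=0$.

\begin{rem}\label{rem:coord}
In \emph{any} coordinate system $z$, a standard bundle is isomorphic near $0$ to some $E_\omega$. Indeed, after a change of frame we have $s=z$. Exactness of the Koszul complex gives $t=(\omega+\omega')(z,\cdot)$ with skew forms $\omega$ and $\omega'$, where $\omega$ is constant and non-degenerate and $\omega'$ has coefficients in $\fm$. Write $\omega'(\cdot,\cdot)=\omega(z,b(\cdot,\cdot))$ with $b\colon\bigwedge^2\ko^m\to\ko^m$. Then the automorphism $G=1+b(z,\cdot)$ satisfies $Gz=z$ and $\omega(z,G\,\cdot)=t$.
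\end{rem}

A standard bundle is trivial on any punctured surface germ through $0$. To first order around an isotropic one, however, it is indecomposable.

\begin{lem}\label{lem:indec}
Let $E$ be standard, and let $S\ni0$ be a smooth surface germ with $\omega$-isotropic tangent plane. An idempotent endomorphism $\pi$ of $E|_{S\setminus0}$ that extends to the first infinitesimal neighbourhood of $S\setminus0$ equals $0$ or $1$.
\end{lem}

\begin{proof}
By Remark~\ref{rem:coord} we may assume that $E=E_\omega$ and that $S$ is a linear subspace with basis $p_1,p_2$. Choose $p'_1,p'_2$ with $\omega(p_i,p'_j)=\delta_{ij}$. The orthogonal complement $W$ of these four vectors is symplectic and non-zero. We restrict $E$ to the points $z=a_1p_1+a_2p_2+w$ with $w\in W$. Over $\{a_1\neq0\}$ and $\{a_2\neq0\}$ we identify it with $\IC u\oplus W\oplus\IC u'$ by sending $u'$ to $a_1p_2'-a_2p_1'$, and $u$ and $\eta\in W$ to
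\[
\frac{p_2}{a_1}\ \text{ and }\ \eta-\omega(w,\eta)\frac{p_1'}{a_1},
\qquad\text{respectively}\qquad
-\frac{p_1}{a_2}\ \text{ and }\ \eta-\omega(w,\eta)\frac{p_2'}{a_2}.
\]
The transition matrix is $1+\nu_w/(a_1a_2)$, where
\[\nu_w(u)=-w,\qquad \nu_w(\eta)=\omega(w,\eta)\,u',\qquad \nu_w(u')=0 .\]
By Hartogs' theorem $\pi$ is a holomorphic matrix $\pi(a)$ on $S$. If it extends to first order in $w$, then $[\nu_w,\pi(a)]/(a_1a_2)$ is a \v Cech coboundary. Its Laurent coefficient at $a_1^{-1}a_2^{-1}$ therefore vanishes, that is, $\pi(0)$ commutes with all $\nu_w$. The $\nu_w$ are simultaneously strictly triangular with common kernel $\IC u'$, so every non-zero invariant subspace contains $u'$. Hence the kernel or the image of $\pi(0)$ is zero.
\end{proof}

Next we recognise standard bundles by their cohomology, following Horrocks \cite{Hor}. Every vector bundle $E$ on $B\setminus0$ has a coherent extension $\bar E$ to $B$, see \cite{ST}. Let $1\leq i\leq m-2$. By local duality, the $i$-th cohomology of $E$, on $B\setminus 0$ or on any concentric spherical shell, is dual to the stalk $\mathscr{E}xt^{m-1-i}(\bar E,\ko)_0$. Its dimension $h^i(E)$ satisfies $h^i(E)=h^{m-1-i}(E^\vee)$. From \eqref{eq:monad} one reads off that a standard bundle satisfies
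\begin{equation}\label{eq:cohom}
h^1(E)\leq1,\qquad h^{m-2}(E)\leq1,\qquad h^i(E)=0\ \text{ for }2\leq i\leq m-3 .
\end{equation}

\begin{lem}\label{lem:horrocks}\leavevmode
\begin{enumerate}
\item A bundle $E$ of rank $m-2$ on $B\setminus0$ satisfying \eqref{eq:cohom} is standard or trivial near $0$.
\item Let $(T,o)$ be a germ of a manifold, and let $E$ be a bundle on $T\times(B\setminus0)$ that is standard over $o$. Then near $(o,0)$ it is the cohomology of a complex \eqref{eq:monad} in which the entries of $s$, and those of $t$, generate the ideal of $T\times 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $b=h^1(E)$ and $a=h^{m-2}(E)$. A basis of $H^1(E)$ defines an extension $0\to E\to Q\to\ko^b\to0$ with $h^1(Q)=0$ and $h^i(Q)=h^i(E)$ for $2\leq i\leq m-2$. Thus $h^1(Q^\vee)=a$ and $h^i(Q^\vee)=0$ for $2\leq i\leq m-2$. In the same way we obtain $0\to Q^\vee\to V^\vee\to\ko^a\to0$ with $h^i(V)=0$ for $1\leq i\leq m-2$. The reflexive extension of $V$ has depth $m$, so it is free. Hence $E$ is the cohomology of a complex $\ko^a\to\ko^{m-2+a+b}\to\ko^b$. If $b=1$, the second map has cokernel $H^1(E)=\IC$, so its entries generate $\fm$. Dually, if $a=1$, the entries of the first map generate $\fm$. Since $\fm$ needs $m$ generators, either $a=b=1$ or $a=b=0$.

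(ii) Let $j$ be the inclusion of $T\times (B\setminus 0)$ into $T\times B$. For any bundle $F$ and $i\leq m-2$, the sheaf $R^ij_*F$ is coherent \cite{ST}. Cut by the coordinates of $T$ one at a time and apply Nakayama's lemma. This shows that if $h^i(F_o)=0$, where $1\leq i\leq m-2$, then every class in $H^{i-1}(F_o)$ extends near $(o,0)$.

Since $m\geq6$, we have $h^2(E_o)=0$, so the first extension in (i) extends. Since $h^2(Q^\vee)=0$, so does the second. Since $h^1(V)=0$, a frame of $V$ extends as well. Its determinant does not vanish on the punctured slice, hence vanishes nowhere near $(o,0)$ by Hartogs' theorem. We obtain a complex \eqref{eq:monad} near $(o,0)$. The zero schemes of $s$ and $t$ are sections over $T$ and are supported on $T\times0$, so both equal $T\times 0$.
\end{proof}

\subsection{Twistor deformations}
For $x\in M$ let $\bP_x$ be the restriction of $\bP$ to the slice $\{x\}\times(M\setminus x)$.

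\begin{prop}\label{prop:standard}
The bundle $\bP_x$ is standard at $x$ for every $x\in M$.
\end{prop}

\begin{proof}
On $M_0$, near $x=[F]$, the complex $R\mathrm{Hom}(F,-)$ has the form \eqref{eq:monad}. The linear parts of $s$ and $t$ are the Kodaira--Spencer isomorphism and the Yoneda pairing on $\Ext^1(F,F)$, which is non-degenerate \cite{Muk84}. So the claim holds on $M_0$. It remains to pass from a complex structure $I$ to another one, $J$, in the same twistor family. Let $\nabla$ be the connection of Theorem~\ref{thm:markman} and $R$ its curvature.

We first check that $\nabla$ has finite energy on every slice. On a slice, the energy density is a constant multiple of $\tr R^2\wedge\omega_I^{m-2}$, where $\omega_I$ is the K\"ahler form. Write $\omega_I^{m-2}=\Omega+d\eta$ with $\Omega$ vanishing near $x$. By Fubini's theorem, almost all $x'$ near $x$ have slices of finite energy. Fix such an $x'$ and change $\eta$ by an exact form so that it vanishes at $x'$. Then the integral of $\tr R^2\wedge\eta$ over the sphere of radius $\rho$ around $x'$ tends to $0$ along a sequence $\rho\to0$. So the energy is computed by $\int\tr R^2\wedge\Omega$, which stays bounded as $x'\to x$. Fatou's lemma gives finiteness at $x$.

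On a punctured ball around $x$, lift $\bP_x$ to an $SU(k)$-bundle $E$ with connection $\nabla$. This is a Hermitian Yang--Mills connection of finite energy, and for $I$ the bundle is the cone over a stable bundle on $\IP^{m-1}$ with $c_1=0$. By \cite{JSW,CS}, suitable rescalings of $\nabla$ converge, up to gauge and smoothly on compact subsets of $T_xM\setminus0$, to the pullback $\nabla_\infty$ of the Hermitian Yang--Mills connection on that stable bundle.

The curvature of $\nabla_\infty$ is $SU(2)$-invariant and is annihilated by the radial vector $z$. It is therefore annihilated by the whole quaternionic line $\mathbb Hz$. The orbits of $\mathbb H^*$ are simply connected, so $\nabla_\infty$ descends to quaternionic projective space and is invariant under $\mathbb H^*$. A unit quaternion that conjugates $I$ to $J$ is a complex linear map $(T_xM,I)\to(T_xM,J)$. Hence $\nabla_\infty$ defines a standard bundle for $J$ as well.

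Now rescale in $J$-holomorphic coordinates. On a fixed closed spherical shell, the rescaled $J$-holomorphic structures of $E$ converge smoothly to a standard one. The shell satisfies condition $Z(i)$ for $1\leq i\leq m-2$. In these degrees cohomology is thus the kernel of the $\bar\partial$-Neumann Laplacian, and the subelliptic estimate holds uniformly along the sequence \cite{FK}. By Rellich's lemma the dimension of this kernel is upper semicontinuous. So $E$ satisfies \eqref{eq:cohom} for $J$.

If $E$ were trivial near $x$ for $J$, then $\nabla$ would extend smoothly over $x$ by \cite{BS94}, and $\nabla_\infty$ would be flat. It is not, so $E$ is standard by Lemma~\ref{lem:horrocks}(i).
\end{proof}

\subsection{Extension to the blow-up}
Let $\beta\colon Y\to M\times M$ be the blow-up of $\Delta$. Its exceptional divisor $D$ is the bundle of lines in $T_M$. We denote the tautological subbundle $\ko_D(D)$ by $\ell$ and suppress pullbacks to $D$.

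\begin{prop}\label{prop:blowup}
The bundle $\bP$, and hence $\ka$, extends to $Y$, with the following properties.
\begin{enumerate}
\item We have $\bP|_D\cong\IP(\ell^\perp/\ell)$, where $\perp$ refers to a non-degenerate form $\omega\colon\bigwedge^2T_M\to L$ with values in a numerically trivial line bundle. The restriction of $\omega$ to $T_X$ is a multiple of $\sigma$.
\item We have $c_2(\ka)=\beta^*c+2kD^2$ and $c|_\Delta=2k\,c_2(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be a small polydisc around a point of $\Delta$. As $H^i(U\setminus\Delta,\ko^*)=0$ for $i=1,2$, the bundle $\bP$ lifts to a vector bundle $E$ on $U\setminus\Delta$, unique up to isomorphism. By Proposition~\ref{prop:standard} and Lemma~\ref{lem:horrocks}(ii), it is the cohomology of a complex \eqref{eq:monad} on $U$. The induced complex $\ko(D)\to\ko^m\to\ko(-D)$ has locally free cohomology, which extends $E$. Identify $\ko^m|_\Delta$ with the normal bundle $T_M$ by means of $ds$. Then the restriction of this extension to $D$ is $\ell^\perp/\ell$, for the skew form $\omega$ given by $dt$.

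The complex is built from generators of $H^1(E)$ and $H^1(Q^\vee)$. So an isomorphism between two local lifts comes, locally, from an isomorphism of complexes. The latter respects $s$ and $t$ up to units. Along $\Delta$ it thus acts on $T_M$ by a scalar and rescales $\omega$. Hence the local extensions glue, and the forms glue to a form with values in a line bundle $L$. We have $L^{m/2}\cong K_M^{-1}\cong\ko_M$. Since $X$ is simply connected, $L|_X$ is trivial, and (i) follows.

The class $c_2(\ka)-\beta^*c$ is the push-forward of a class $\eta\in H^2(D,\IQ)$. Restricting to $D$ and using (i), we obtain $2k(c_2(M)+\ell^2)=c|_\Delta+\ell\cdot\eta$. The projective bundle formula now gives $\eta=2k\ell$ and $c|_\Delta=2k\,c_2(M)$.
\end{proof}

\section{Translates of the diagonal}\label{sec:translates}

Let $X$ be of type $K3^{[n]}$ with $n\geq3$, or of type $\mathrm{Kum}_n$. Let $f\colon A\to X$ be an immersion of an abelian variety of dimension $r\geq2$ with nef normal bundle. The aim of this section is to prove that $f^*\fq=0$.

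The normal bundle $N$ of $A$ in $M$ and the bundle $f^*T_M$ are homogeneous. We write $K$ for the Lie algebra of $A$, identify cohomology classes on abelian varieties with constant forms, and abbreviate $f^*\alpha_i$ to $\alpha_i$. The K\"ahler class $\alpha_0$ gives a positive Hermitian form $h$ on $K$. The map $H(v)=h(v,\cdot)$ is an isomorphism from $K$ to the space of antilinear forms on $K$, which is the Lie algebra of $\hat A$.

\subsection{The spectral cycle}
Consider the finite map
\[g\colon A\times A\to M\times M,\qquad g(y,a)=\bigl(f(y),f(y+a)\bigr).\]
The set $g^{-1}(\Delta)$ has dimension $r$. Away from it we have the algebra $\kb=g^*\ka$. It extends to a projective modification of $A\times A$, so it is algebraic. Let $U\subset A$ be the Zariski open set of those $a$ for which $A\times\{a\}$ misses $g^{-1}(\Delta)$ and $\kb|_{A\times\{a\}}$ is homogeneous.

\begin{lem}\label{lem:U}
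The set $U$ contains a punctured neighbourhood of $0$.
\end{lem}

\begin{proof}
Since $f$ is an immersion, $g^{-1}(\Delta)$ coincides as a scheme with $A\times\{0\}$ in a neighbourhood of the latter. There $g$ lifts to a map from $A\times\mathrm{Bl}_0A$ to $Y$. Let $v\in K\setminus 0$. By Proposition~\ref{prop:blowup}, the pullback of $\ka$ to $A\times\{[v]\}$ is the endomorphism algebra of the cohomology of
\[\ko_A\xrightarrow{\ df(v)\ }f^*T_M\xrightarrow{\ \omega(df(v),\cdot)\ }f^*L .\]
This is a complex of homogeneous bundles, so its cohomology is homogeneous. We conclude by openness of homogeneity and compactness of $\IP(K)$.
\end{proof}

By Section~\ref{sec:homog}, the family $\kb|_{A\times U}$ corresponds to a sheaf on $\hat A\times U$ that is finite and flat over $U$. Let $\Sigma$ be the closure in $\hat A\times A$ of its support cycle. Every component of $\Sigma$ has dimension $r$ and dominates $A$.

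Let $\kp$ be the Poincar\'e bundle on $A\times \hat A$. Over a finite \'etale cover of a small enough dense Zariski open set $U'\subset U$, the cycle $\Sigma$ is a sum of graphs of maps $\varphi$ to $\hat A$, and $\kb$ is an iterated extension of the corresponding line bundles $\kp_\varphi=(\mathrm{id}\times\varphi)^*\kp$. We call these maps the \emph{sheets} of $\Sigma$ and count them with multiplicity.

Let $b\in H^2(A)\otimes H^2(A)$ be the push-forward of $-\frac12c_1(\kp)^2\cdot[A\times\Sigma]$ to $A\times A$. Let $c'$ be the K\"unneth component of $g^*c$ in $H^2(A)\otimes H^2(A)$. For a class $\delta$ in this space and $\xi,v\in K$, we write $\delta(\xi,v)$ for its value on $(\xi,\sqrt{-1}\,\xi)$ in the first factor and $(v,\sqrt{-1}\,v)$ in the second.

\begin{lem}\label{lem:ineq}
We have $b(\xi,v)\leq c'(\xi,v)$ for all $\xi,v\in K$.
\end{lem}

\begin{proof}
On $A\times U'$ we have $g^*c=-\ch_2(\kb)=b$. So $\delta=c'-b$ vanishes in $H^2(A)\otimes H^2(U')$ and lies in $H^2(A)\otimes\NS(A)_\IQ$. Being a rational Hodge class, it lies in $\NS(A)_\IQ\otimes\NS(A)_\IQ$.

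We claim that $\delta\cdot(\Gamma\times\Gamma')\geq0$ for all smooth connected curves $\Gamma,\Gamma'\subset A$. After general translations, $\Gamma'$ meets $U'$, the cycle $\Sigma$ restricts over $\Gamma'$ to a $1$-cycle $\Sigma'$ that is finite over $\Gamma'$, and $\Gamma\times\Gamma'$ meets $g^{-1}(\Delta)$ in a finite set. Blowing up points, we obtain a surface $S\to\Gamma\times\Gamma'$ that maps to $Y$. Let $p\colon S\to\Gamma'$ be the projection. The pullback of $D$ is exceptional, so its square is at most $0$. By Proposition~\ref{prop:blowup}(ii),
\begin{equation}\label{eq:c2}
c_2(\ka|_S)\leq c'\cdot(\Gamma\times\Gamma').
\end{equation}

Let $G$ be a general line bundle on $\Gamma$ with $\chi(G)=0$. Then $\ka\otimes G$ has no cohomology on the general fibre of $p$. So $p_*(\ka\otimes G)=0$, and $R^1p_*(\ka\otimes G)$ is a torsion sheaf of length $-\chi(S,\ka\otimes G)=c_2(\ka|_S)$.

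The same computation applies to $\kp\otimes G$ on the product of $\Gamma$ with the normalisation of a component of $\Sigma'$. Adding up with multiplicities, we obtain torsion sheaves of total length $b\cdot(\Gamma\times\Gamma')$. As $G$ is general, their supports avoid the finitely many points over $\Gamma'\setminus U'$. Over $U'$ lengths are additive along the filtration of $\kb$ by the $\kp_\varphi$, because the zeroth direct images vanish. Hence $b\cdot(\Gamma\times\Gamma')$ is the length of $R^1p_*(\ka\otimes G)$ over $\Gamma'\cap U'$. Together with \eqref{eq:c2} this proves the claim.

Finally, a class $\eta\in\NS(A)_\IR$ with $\eta\cdot\theta^{r-1}\geq0$ for all ample $\theta$ is a semipositive form. Otherwise, fix an ample $\theta_0$ and let $\theta=\theta_0+\tau\eta$, $\tau>0$, approach the boundary of the ample cone; then $\eta\cdot\theta^{r-1}/\theta^r\to-\infty$. The claim, for complete intersection curves, allows us to apply this to the two factors of $\delta$ in turn. We obtain $\delta(\xi,v)\geq0$.
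\end{proof}

\begin{prop}\label{prop:linear}
We have $f^*\sigma=0$. Every sheet satisfies $d\varphi=\lambda H$ for a constant $\lambda\in\IC$. If all these constants are zero, then $f^*\fq=0$.
\end{prop}

\begin{proof}
Since $f^*c_2(M)=0$, Lemma~\ref{lem:class} and Proposition~\ref{prop:blowup}(ii) give $f^*\gamma=-kf^*\fq$. Therefore
\[(f\times f)^*c=-k\sum\epsilon_i\,(\alpha_i\otimes1-1\otimes\alpha_i)^2 .\]
For $\alpha\in H^2(A)$ let $\tilde\alpha\in H^1(A)\otimes H^1(A)$ be the mixed component of its pullback under addition. It takes the value $\alpha(\xi,v)$ on a vector $\xi$ of the first factor and a vector $v$ of the second. Then
\begin{equation}\label{eq:cprime}
c'=-k\sum\epsilon_i\,\tilde\alpha_i^2 .
\end{equation}
Put $\|\alpha\|^2=\alpha(\xi,v)^2+\alpha(\xi,\sqrt{-1}\,v)^2$. Expanding the square shows that $\tilde\alpha^2(\xi,v)$ equals $-2\|\alpha\|^2$ if $\alpha$ is real of type $(1,1)$, and $+2\|\alpha\|^2$ if $\alpha$ is real of type $(2,0)+(0,2)$. Hence
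\[c'(\xi,v)=2k\Bigl(\|\alpha_0\|^2-\sum_{i\geq1}\|\alpha_i\|^2\Bigr).\]
The constant form representing $b$ is the average of $-\frac12\sum_\varphi c_1(\kp_\varphi)^2$. Thus $b(\xi,v)$ is a positive multiple of
\[\int_{U'}\sum_\varphi\bigl|d\varphi_a(v)(\xi)\bigr|^2\,da .\]

Now let $h(v,\xi)=0$, so that $\|\alpha_0\|=0$. By Lemma~\ref{lem:ineq} all $\|\alpha_i\|$ vanish, and so does the integrand. In particular $f^*\sigma(\xi,v)=0$. As $K$ is spanned by $v$ and its $h$-orthogonal complement, this gives $f^*\sigma=0$. Moreover, $d\varphi_a(v)$ is a multiple of $H(v)$ for every $v$. So $d\varphi=\lambda H$ for a holomorphic function $\lambda$. Differentiating, we find $d\lambda\wedge H=0$. Since $H$ has rank $r\geq2$, the function $\lambda$ is constant.

Suppose that all $\lambda$ vanish. Then $b=0$, so $c'\in\NS(A)_\IQ\otimes\NS(A)_\IQ$ by the proof of Lemma~\ref{lem:ineq}. In particular, the component of $c'$ in $H^{0,2}(A)\otimes H^{2,0}(A)$ is zero. The wedge product identifies this space with $H^{2,2}(A)$. For $\alpha$ of type $(1,1)$ it sends the corresponding component of $\tilde\alpha^2$ to $\alpha^2$. As $f^*\sigma=0$, equation \eqref{eq:cprime} yields $f^*\fq=0$.
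\end{proof}

\subsection{Vanishing of the Beauville--Bogomolov class}
So far only the restriction of $\ka$ to $A\times A$ has been used. We now bring in the normal directions.

\begin{prop}\label{prop:q}
We have $f^*\fq=0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:linear} each component of $\Sigma$ has constant tangent space. It is therefore a translate of an abelian subvariety, and it is \'etale over $A$. So over a small ball $B\subset A$ around $0$, the support of $\Sigma$ is the union of the graphs of the maps
\[a\mapsto\chi+\lambda H(a),\]
where $(\chi,\lambda)$ runs through a finite set $\Lambda\subset\hat A\times\IC$. It suffices to show that all $\lambda$ are zero. Suppose that they are not.

Finitely many distinct pairs $(\chi,\lambda)$ take distinct values at every small $a\neq0$. We shrink $B$ accordingly as we go along, and so that $B\setminus0\subset U$. On $Z=A\times(B\setminus0)$, decomposing the Fourier--Mukai transform by its support gives
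\[\kb=\bigoplus_{(\chi,\lambda)\in\Lambda}\kb_{\chi,\lambda},\qquad \kb_{\chi,\lambda}\cdot\kb_{\chi',\lambda'}\subset\kb_{\chi+\chi',\lambda+\lambda'} .\]
The endomorphism of $\kb$ that acts by $\lambda$ on $\kb_{\chi,\lambda}$ is a derivation. Hence it equals $\ad\zeta$ for a unique traceless section $\zeta\neq0$ of $\kb$. Like $\ad\zeta$, this section is semisimple with constant eigenvalues. Let $\pi\in H^0(Z,\kb)$ be the projector onto one eigenspace, so that $\pi\neq0,1$. The bundle
\[\kb'=\pi\kb(1-\pi)\oplus(1-\pi)\kb\pi\]
is a direct summand of the image $\bigoplus_{\lambda\neq0}\kb_{\chi,\lambda}$ of $\ad\zeta$.

Embed $Z$ in $A\times M$ by $(y,a)\mapsto(y,f(y+a))$. Then $\kb$ is the restriction of $(f\times\mathrm{id})^*\ka$. The conormal bundle $C$ of $Z$ restricts on each $A\times\{a\}$ to a translate of $N^\vee$. The obstruction to extending sections of $\kb$ to the first infinitesimal neighbourhood of $Z$ is a map
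\[o\colon H^0(Z,\kb)\to H^1(Z,\kb\otimes C)\]
that satisfies the Leibniz rule. From $o(\pi)=\pi\,o(\pi)+o(\pi)\,\pi$ we see that $o(\pi)$ lies in $H^1(Z,\kb'\otimes C)$. The characters of $\kb'\otimes C$ on $A\times\{a\}$ have the form $\chi+\chi'+\lambda H(a)$, where $\lambda\neq0$ and $\chi'$ is a character of $N^\vee$. They are non-trivial for all small $a\neq0$. So $\kb'\otimes C$ has no cohomology on the fibres of $Z\to B\setminus0$, and $o(\pi)=0$.

Fix $y\in A$ and put $x=f(y)$. Choose a smooth surface germ $S\ni x$ in the branch $f(y+B)\subset M$. Its tangent plane is $\omega$-isotropic by Propositions~\ref{prop:linear} and~\ref{prop:blowup}(i). The bundle $\bP_x$ is standard at $x$, and $\pi$ is a non-trivial idempotent over $S\setminus x$ that extends to the first infinitesimal neighbourhood in $M$. This contradicts Lemma~\ref{lem:indec}.
\end{proof}

\section{Existence of Lagrangian fibrations}\label{sec:main}

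We can now answer the question from the introduction for all known types.

\begin{theo}\label{thm:main}
Let $X$ be a projective hyperk\"ahler manifold of known type, and let $f\colon A\to X$ be an immersion of an abelian variety of dimension at least two with nef normal bundle. Then there are an isotropic class $e\in\NS(X)$ and an ample class $\theta\in\NS(A)_\IQ$ such that $f^*\alpha=q(\alpha,e)\,\theta$ for all $\alpha\in H^2(X,\IC)$, and a multiple of $e$ defines a rational Lagrangian fibration on $X$.
\end{theo}

It remains to turn the vanishing of $f^*\fq$ into an isotropic class. The next two lemmas hold for every deformation type; $f$ is as in the theorem, and $r=\dim A$.

\begin{lem}\label{lem:nef}
For every effective divisor $D$ on $X$, the class $f^*D$ is semipositive.
\end{lem}

\begin{proof}
Let $N$ be the normal bundle of $f$ and $\mu\geq0$ the order of vanishing of $D$ along $A$. The leading term of an equation of $D$ is a non-zero section of $f^*\ko(D)\otimes\mathrm{Sym}^\mu N^\vee$. The second factor is homogeneous. So $f^*\ko(D)\otimes P$ has a non-zero section for some $P\in\hat A$.
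\end{proof}

\begin{lem}\label{lem:lorentz}
If $f^*\fq=0$, then there are an isotropic class $e\in\NS(X)$ in the closure of the positive cone and an ample class $\theta\in\NS(A)_\IQ$ such that $f^*=q(\cdot,e)\,\theta$ on $H^2(X,\IC)$.
\end{lem}

\begin{proof}
Write $\fq=\fq_N+\fq_T$ according to the decomposition of $H^2(X,\IQ)$ into $\NS(X)_\IQ$ and the transcendental part $T$. Let $\mathcal C\subset\NS(X)_\IR$ be the closed positive cone. For $v\in K=\mathrm{Lie}(A)$ define $c_v\in\NS(X)_\IR$ by
\[q(c_v,\alpha)=f^*\alpha(v,\sqrt{-1}\,v)\qquad\text{for all }\alpha\in\NS(X)_\IR.\]
Rational classes in the interior of $\mathcal C$ are big, so $c_v\in\mathcal C$ by Lemma~\ref{lem:nef}. Since $f$ is finite, $c_v\neq0$ for $v\neq0$.

Let $P\subset K$ be a complex plane. The Hermitian tensors in $P\otimes\bar P$ form a Lorentzian space of dimension four, with quadratic form the determinant and future cone spanned by the $v\otimes\bar v$. Let $\psi$ be the linear map $v\otimes\bar v\mapsto c_v$ on this space. It sends non-zero vectors of the future cone to non-zero vectors of $\mathcal C$. Take an orthonormal basis $t_0,\dots,t_3$ with $t_0$ future timelike, such that $q\circ\psi$ is diagonal on $t_1,t_2,t_3$. The square of a $(1,1)$-form on $P$ is twice its determinant. Therefore $f^*\fq_N|_P$ is a positive multiple of
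\[\tau_P=q(\psi t_0)-q(\psi t_1)-q(\psi t_2)-q(\psi t_3).\]

If $q(\psi t_0)=0$, then an interior point of the future cone maps to an extremal ray of $\mathcal C$. So the whole cone maps to this isotropic ray, and $\tau_P=0$.

Suppose that $q(\psi t_0)>0$. For $j\geq1$ the vectors $\psi(t_0\pm t_j)$ lie in $\mathcal C\setminus0$, and they do not span the same isotropic ray. Their product is thus positive, that is, $q(\psi t_j)<q(\psi t_0)$. By the signature of $q$ on $\NS(X)$, at most one of these three numbers $q(\psi t_j)$ is positive. Hence $\tau_P>0$.

Let $\theta_0$ be ample on $A$. The number $f^*\fq_N\cdot\theta_0^{r-2}$ is, up to a positive factor, an average of the $\tau_P$, so it is non-negative. The classes in $f^*T$ are primitive for $\theta_0$, since $f_*\theta_0^{r-1}$ is algebraic. By the Hodge--Riemann relations, $f^*\fq_T\cdot\theta_0^{r-2}\geq0$, with equality only if $f^*T=0$.

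So $f^*\fq=0$ implies that $f^*T=0$ and that all $\tau_P$ vanish. Hence all $c_v$ lie on a single isotropic ray $\IR_{\geq 0}\,e$. This gives $f^*=q(\cdot,e)\,\theta$ with $\theta$ positive definite. The kernel $e^\perp$ of $f^*$ is rational, so we can choose $e$ integral, and then $\theta$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is of type $K3^{[2]}$, $\mathrm{OG6}$ or $\mathrm{OG10}$, then $c_2(X)$ is a non-zero multiple of $\fq$, see \cite{BSo}. Since $f^*T_X$ is homogeneous, we get $f^*\fq=0$. For all other known types this is Proposition~\ref{prop:q}. Lemma~\ref{lem:lorentz} now provides $e$ and $\theta$. By Lemma~\ref{lem:nef} we have $q(e,D)\geq0$ for every effective divisor $D$, so Theorem~\ref{thm:syz} applies.
\end{proof}

We say that $X$ is \emph{covered by a family of finite morphisms from abelian varieties} if there are a smooth projective morphism $\mathcal U\to T$ of varieties, whose fibres $A_t$ are abelian varieties, and a dominant morphism $F\colon\mathcal U\to X$ that is finite on the general fibre.

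\begin{theo}\label{thm:cover}
Let $X$ be a projective hyperk\"ahler manifold of known type, covered by a family of finite morphisms from abelian varieties of dimension at least two. Then $X$ admits a rational Lagrangian fibration that is defined along the image of the general member and contracts it to a point.
\end{theo}

\begin{proof}
We may assume that $T$ is smooth and connected. Let $t$ be general and $f=F|_{A_t}$. The bundle $T_{\mathcal U}|_{A_t}$ is an extension of trivial bundles, hence homogeneous. So the non-zero map
\[\textstyle\bigwedge^{2n}dF\colon\ \bigwedge^{2n}T_{\mathcal U}|_{A_t}\to\det f^*T_X\cong\ko_{A_t}\]
is surjective. It follows that $f^*T_X$ is a quotient of $T_{\mathcal U}|_{A_t}$. It is thus nef, and therefore homogeneous. Now $df$ is a generically injective map of homogeneous bundles. Hence $f$ is an immersion with nef normal bundle, and Theorem~\ref{thm:main} applies.

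Let $\mathcal L$ be a line bundle whose class is a multiple of $e$ and whose sections define the fibration. Its pullback is numerically trivial on one fibre $A_t$, hence on all of them. The image of the general $A_t$ is not contained in the base locus of $\mathcal L$. A non-zero section of a numerically trivial line bundle has no zeros. So this image misses the base locus and is contracted.
\end{proof}

\begin{rem}\label{rem:sharp}
The hypotheses of Theorem~\ref{thm:cover} on the family cannot be dropped. Let $S$ be a K3 surface whose Picard group is generated by an ample class of square $2d$, where $d(n-1)$ is not a square. Then $\NS(S^{[n]})$ contains no non-zero isotropic class, so $S^{[n]}$ has no rational Lagrangian fibration. On the other hand, $S$ is covered by images of elliptic curves. Moving one point on such a curve and fixing $n-1$ general points, we cover $S^{[n]}$ by finite morphisms from elliptic curves. Moving all $n$ points, we cover it by generically finite rational maps from abelian varieties $E_1\times\dots\times E_n$.
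\end{rem}

\end{document}
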